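\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\tb}{\overline{\theta}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the asymptotic efficiency of the\\ Averaged Stochastic Gauss-Newton algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Averaged Stochastic Gauss-Newton algorithm of C\'enac, Godichon-Baggioni and Portier estimates the parameter of a non linear regression from streaming data. We give a short and elementary proof of its almost sure rate of convergence and of its asymptotic efficiency. The cumulated errors satisfy a contracting recursion, so that no almost sure rate for the non averaged iterates is needed. The argument also weakens the assumptions and improves the squared rate from $\ln n/n$ to $\ln\ln n/n$. The original statement asks only for a continuous Hessian, while its proof uses a Lipschitz one. We show by an example that continuity is not enough.
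\end{abstract}

\section{Introduction}

This note deals with the estimation of $\theta\in\R^q$ in the non linear regression model
\[
Y_n=f(X_n,\theta)+\epsilon_n,\qquad n\geq 1,
\]
when the observations $(X_n,Y_n)$ arrive one at a time.

The least squares estimator \cite{Jen} must in general be recomputed from the whole sample after each observation. Stochastic gradient algorithms \cite{RM} avoid this, and averaging makes them asymptotically efficient \cite{Rup,PJ,Pel}. To handle ill-conditioned problems, C\'enac, Godichon-Baggioni and Portier \cite{CGP} precondition the gradient by a recursive Gauss-Newton matrix, take steps of order $n^{-\alpha}$ with $\alpha\in(1/2,1)$, and average the iterates $\theta_n$. Their main result, Theorem~3.3, states that on the event $\{\theta_n\to\theta\}$ the average $\tb_n$ satisfies $\|\tb_n-\theta\|^2=\Oh(\ln n/n)$ almost surely and is asymptotically normal with the efficient covariance.

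Their proof uses a summation by parts, as in \cite{Pel}. With $T_n=\sum_{k\leq n}(\theta_k-\theta)$, it yields an identity of the form
\begin{equation}\label{intro}
HT_n+B_n(\theta_{n+1}-\theta)=\text{martingale}+\text{remainders},
\end{equation}
where $H$ is the Hessian and the matrix $B_n$ has order $n^\alpha$. The boundary term and the remainders are then controlled through the almost sure rate $\|\theta_n-\theta\|^2=\Oh(n^{-\alpha}\ln n)$. Most of the work lies there: an expansion into products, a three-part truncation with an exponential inequality for weighted martingales \cite[Theorem~6.1]{CGP}, and a stabilization lemma. The extension to general Newton algorithms by Boyer and Godichon-Baggioni \cite{BG} passes through the same rate.

Mean square bounds are much easier to obtain, and they are known to suffice for convergence in law. An and Huo \cite{AH} combine \eqref{intro} with such a bound for general preconditioners. They assume strong convexity, and derive the bound from deterministic bounds on the preconditioner; neither is available here. Without preconditioning, Dereich and Kassing \cite{DK} use a localized mean square bound to work on the event of convergence. We borrow both ideas. They do not give the almost sure rate, however. The mean square of the boundary term, divided by $n$, has order $n^{\alpha-1}$, which is not summable.

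Our observation is that this term need not be bounded almost surely at all. Since $\theta_{n+1}-\theta=T_{n+1}-T_n$, identity \eqref{intro} is a \emph{contracting recursion for $T_n$}. Hence $\|T_n\|$ is controlled, path by path, by the running maximum of the right-hand side. The whole theorem then follows from a one-step variance computation and Kronecker's lemma, together with classical facts on martingales. This viewpoint is close in spirit to the sample path analysis of averaged linear algorithms by Wang, Chong and Kulkarni \cite{WCK}, but we have not seen it used to bypass the almost sure rate of $\theta_n$.

One hypothesis has to be corrected. Theorem~3.3 of \cite{CGP} is printed with a continuous Hessian (H4a). Its proof invokes a Lipschitz Hessian (H4b), which Section~2.4 of that paper introduces for this purpose. We prove the theorem under a condition weaker than (H4b), and we show that it is false under (H4a) alone. That averaging can fail without enough smoothness is known for stochastic gradient descent \cite[Section~2.2]{root}. Our example shows that the regression structure does not prevent this failure.

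Section~\ref{sec:frame} recalls the setting and Section~\ref{sec:res} contains the statements. They are proved in Section~\ref{sec:proofs}. The classical martingale facts are stated, with proofs, in Section~\ref{sec:mart}. No result of \cite{CGP} is used.

\section{Framework}\label{sec:frame}

\subsection{The model}

The pairs $(X_n,\epsilon_n)$ are independent copies of $(X,\epsilon)\in\R^p\times\R$, where $\epsilon$ is centered and independent of $X$. Put $Y=f(X,\theta)+\epsilon$. The map $f(X,\cdot)$ is almost surely twice differentiable. For $h\in\R^q$, let
\begin{align*}
\varphi(h)&=\nabla_hf(X,h), & \psi(h)&=\big(Y-f(X,h)\big)\varphi(h),\\
L(h)&=\E\big[\varphi(h)\varphi(h)^T\big], & G(h)&=\tfrac12\E\big[(Y-f(X,h))^2\big].
\end{align*}
We write $\varphi_n,\psi_n$ for the same functions built from $(X_n,Y_n)$. In the notation of \cite{CGP}, $\nabla_hg=-2\psi$. The standing assumption \textbf{(H1)} has three parts:
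\begin{itemize}
\item[\textbf{(H1a)}] $\sup_h\E\|\psi(h)\|^2<\infty$;
\item[\textbf{(H1b)}] $\sup_h\E\|\varphi(h)\|^4<\infty$;
\item[\textbf{(H1c)}] $H:=L(\theta)$ is positive definite.
\end{itemize}
By (H1a) one may differentiate under the expectation, so $\nabla G=-\E\psi$, and this gradient is bounded. Moreover $\psi(\theta)=\epsilon\varphi(\theta)$, so $\sigma^2=\E\epsilon^2$ is finite and $\psi(\theta)$ is centered with covariance $\sigma^2H$.

\subsection{The algorithm}

Let $\gamma_n=c_\alpha n^{-\alpha}$ with $c_\alpha>0$ and $\alpha\in(1/2,1)$, and let $c_\beta\geq0$ and $\beta>0$. Let $(Z_n)$ be independent standard Gaussian vectors of $\R^q$, independent of the data. The starting point $\theta_0$ and the symmetric positive definite matrix $S_0$ are independent of the data and of $(Z_n)$.

\begin{defi}[Averaged Stochastic Gauss-Newton algorithm \cite{CGP}]
For $n\geq0$,
\begin{align*}
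\theta_{n+1}&=\theta_n+\gamma_{n+1}\Sb_n^{-1}\psi_{n+1}(\theta_n), &
\tb_n&=\frac1{n+1}\sum_{k=0}^n\theta_k,\\
\Sb_n&=\frac1{n+1}\Big(S_0+\sum_{k=1}^nU_k\Big), &
U_k&=\varphi_k(\tb_{k-1})\varphi_k(\tb_{k-1})^T+\frac{c_\beta}{k^\beta}Z_kZ_k^T .
\end{align*}
\end{defi}

In \cite{CGP} the inverse of $\Sb_n$ is computed by rank-one updates and $\beta<\alpha-1/2$. Neither point matters here. We denote by $\F_n$ the $\sigma$-field generated by $\theta_0$, $S_0$ and $(X_k,\epsilon_k,Z_k)_{k\leq n}$, and we set $\Gamma_\theta=\{\theta_n\to\theta\}$.

\subsection{Additional assumptions}

The other assumptions of \cite{CGP} are the following:
\begin{itemize}
\item[\textbf{(H2)}] $G$ is twice differentiable with bounded Hessian;
\item[\textbf{(H3)}] $L$ is continuous at $\theta$;
\item[\textbf{(H4a)}] $\nabla^2G$ is continuous near $\theta$;
\item[\textbf{(H4b)}] $\nabla^2G$ is Lipschitz near $\theta$;
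\item[\textbf{(H5)}] $\sup_h\E\|\psi(h)\|^{2+2\eta}<\infty$ for some $\eta>1/\alpha-1$.
\end{itemize}
For asymptotic normality, the map $h\mapsto\E[\psi(h)\psi(h)^T]$ is also assumed there to be continuous at $\theta$. We need only two conditions. Put $\delta(h)=\nabla G(h)-H(h-\theta)$.
\begin{itemize}
\item[\textbf{(H4$'$)}] For some $\kappa\in(1/\alpha-1,1]$, $\|\delta(h)\|=\Oh(\|h-\theta\|^{1+\kappa})$ as $h\to\theta$.
\item[\textbf{(H5$'$)}] For some $a>2$, $\sup_h\E\|\psi(h)\|^a<\infty$.
\end{itemize}
Conditions of the type (H4$'$) go back to \cite{PJ}. Lemma~\ref{lem:reg} shows that $\nabla^2G(\theta)=H$, so (H4b) implies (H4$'$) with $\kappa=1$. Clearly (H5) implies (H5$'$).

\section{Convergence results}\label{sec:res}

\begin{theo}\label{main}
Assume \textbf{(H1)} and \textbf{(H4$'$)}, and let $\PP(\Gamma_\theta)>0$.
\begin{enumerate}
\item[(i)] If \textbf{(H5$'$)} holds, then almost surely on $\Gamma_\theta$,
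\[
\|\tb_n-\theta\|^2=\Oh\Big(\frac{\ln\ln n}{n}\Big).
\]
\item[(ii)] Under $\PP(\,\cdot\mid\Gamma_\theta)$,
\[
\sqrt n\,(\tb_n-\theta)\xrightarrow[n\to\infty]{\mathcal L}\mathcal N\big(0,\sigma^2L(\theta)^{-1}\big).
\]
\end{enumerate}
\end{theo}

In particular, both conclusions of \cite[Theorem~3.3]{CGP} hold under the hypotheses used in its proof. The next result explains why (H4a) cannot take the place of (H4$'$), and why the exponent $1/\alpha-1$ cannot be lowered. It plays no part in the proof of the theorem.

\begin{prop}\label{counter}
Let $\alpha\in(1/2,1)$, $c_\beta\geq0$, $\beta>0$ and $0<\kappa<1/\alpha-1$. There are a model with $p=q=1$ and constants $\theta_0,S_0,c_\alpha$ with the following properties. Assumptions \textbf{(H1)}, \textbf{(H2)}, \textbf{(H3)}, \textbf{(H4a)} and \textbf{(H5)} hold, $\E[\psi(\cdot)^2]$ is continuous, $\delta(h)=\Oh(|h-\theta|^{1+\kappa})$ and $\PP(\Gamma_\theta)=1$. Yet for some $r<1/2$,
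\[
\liminf_{n\to\infty}\PP\big(\tb_n-\theta\leq-n^{-r}\big)>0 .
\]
\end{prop}

Either conclusion of \cite[Theorem~3.3]{CGP} would give $n^r(\tb_n-\theta)\to0$ in probability, so both fail in this model.

\section{Proofs}\label{sec:proofs}

Matrices carry the operator norm, and $C,c$ denote positive constants that do not depend on the time index. Put
\[
e_n=\theta_n-\theta,\qquad T_n=\sum_{k=0}^ne_k=(n+1)(\tb_n-\theta),\qquad \xi_{n+1}=\psi_{n+1}(\theta_n)+\nabla G(\theta_n).
\]
The $\xi_n$ are martingale differences with $\E[\|\xi_{n+1}\|^2\mid\F_n]\leq C$, and
\begin{equation}\label{rec}
e_{n+1}=e_n-\gamma_{n+1}\Sb_n^{-1}\nabla G(\theta_n)+\gamma_{n+1}\Sb_n^{-1}\xi_{n+1}.
\end{equation}
We use twice the fact that a convex combination of two numbers is at most their maximum: if $x_{n+1}\leq(1-t_n)x_n+t_ny_n$ with $t_n\in[0,1]$ for all $n\geq m$, then
\begin{equation}\label{max}
x_n\leq\max(x_m,y_m,\dots,y_{n-1})\qquad\text{for all }n>m.
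\end{equation}

\subsection{Two preliminary lemmas}

\begin{lem}\label{lem:reg}
Assume \textbf{(H1)}. As $h\to\theta$, we have $\delta(h)=o(\|h-\theta\|)$ and $\omega(h):=\E\|\psi(h)-\psi(\theta)\|^2\to0$. Moreover $\sup_k\E\|U_k\|^2<\infty$, and $\Sb_n\to H$ almost surely on $\Gamma_\theta$.
\end{lem}

\begin{proof}
The map $\varphi$ is almost surely continuous and bounded in $L^4$. By uniform integrability it is continuous in $L^2$, and so $L$ is continuous. The mean $\overline\varphi(h)=\int_0^1\varphi(\theta+t(h-\theta))\,dt$ is also bounded in $L^4$, and tends to $\varphi(\theta)$ in $L^2$ as $h\to\theta$. The first two claims follow by taking the expectation and the $L^2$ norm in
\[
\psi(h)-\psi(\theta)=\epsilon\big(\varphi(h)-\varphi(\theta)\big)-\varphi(h)\overline\varphi(h)^T(h-\theta).
\]
The bound on $\E\|U_k\|^2$ comes from (H1b). On $\Gamma_\theta$,
\[
\E[U_k\mid\F_{k-1}]=L(\tb_{k-1})+c_\beta k^{-\beta}I_q\longrightarrow H,
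\]
so $\Sb_n\to H$ by the strong law of Lemma~\ref{lem:mart}(a) and Ces\`aro's lemma.
\end{proof}

Let $K=2\max(\|H\|,\|H^{-1}\|)$. By Lemma~\ref{lem:reg}, almost surely on $\Gamma_\theta$, all large $k$ satisfy
\begin{equation}\label{good}
\|e_k\|\leq1,\qquad \|\Sb_k\|\leq K,\qquad\|\Sb_k^{-1}\|\leq K,\qquad\big\|\Sb_k^{-1}\nabla G(\theta_k)-e_k\big\|\leq\tfrac12\|e_k\|.
\end{equation}
Fix $N$ with $\gamma_N\leq1$. Let $A_n\in\F_n$ be the event that \eqref{good} holds for $N\leq k\leq n$, and let $A=\bigcap_{n\geq N}A_n$. As $N$ grows, the events $A$ increase and cover $\Gamma_\theta$ up to a null set. So a convergence, almost sure or in probability, holds on $\Gamma_\theta$ as soon as it holds on $A$ for each $N$. Constants may now depend on $N$.

The next bound is a localized form of the classical estimate of Chung \cite{Chu}.

\begin{lem}\label{lem:L2}
Under \textbf{(H1)}, $\E[\|e_n\|^2\one_{A_n}]\leq C\gamma_n$ for all $n\geq N$.
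\end{lem}

\begin{proof}
On $A_n$, \eqref{good} gives $\|e_n-\gamma_{n+1}\Sb_n^{-1}\nabla G(\theta_n)\|\leq(1-\gamma_{n+1}/2)\|e_n\|$. By \eqref{rec}, on $A_n$,
\[
\E\big[\|e_{n+1}\|^2\mid\F_n\big]\leq(1-\gamma_{n+1}/2)\|e_n\|^2+C\gamma_{n+1}^2 .
\]
Now $A_{n+1}\subset A_n$ and $\gamma_n/\gamma_{n+1}=1+\Oh(1/n)=1+o(\gamma_{n+1})$. Hence the finite numbers $x_n=\E[\|e_n\|^2\one_{A_n}]/\gamma_n$ satisfy $x_{n+1}\leq(1-\gamma_{n+1}/4)x_n+C\gamma_{n+1}$ for large $n$. They are bounded by \eqref{max}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

With $B_k=\Sb_k/\gamma_{k+1}$, recursion \eqref{rec} reads $He_k+B_k(e_{k+1}-e_k)=\xi_{k+1}-\delta(\theta_k)$. Summing by parts over $0\leq k\leq n$ gives
\begin{equation}\label{key}
HT_n+B_ne_{n+1}=M_{n+1}+R_n-D_n,
\end{equation}
where
\[
M_n=\sum_{k=1}^n\xi_k,\qquad R_n=B_0e_0+\sum_{k=1}^n(B_k-B_{k-1})e_k,\qquad D_n=\sum_{k=0}^n\delta(\theta_k).
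\]

\paragraph{Step 1: $R_n$ and $D_n$ are $o(\sqrt n)$ almost surely on $\Gamma_\theta$.}
The definition of $\Sb_k$ gives
\[
c_\alpha(B_k-B_{k-1})=(k+1)^{\alpha-1}U_k-k\big(k^{\alpha-1}-(k+1)^{\alpha-1}\big)\Sb_{k-1}.
\]
On $A$ and for $k>N$, the right-hand side has norm at most $k^{\alpha-1}(\|U_k\|+K)$. Since $\nabla G$ is bounded, the estimate in (H4$'$) is valid on the whole ball $\|h-\theta\|\leq1$. Lemma~\ref{lem:L2}, with the Cauchy-Schwarz and Jensen inequalities, therefore yields
\[
\E\big[\|(B_k-B_{k-1})e_k\|\one_A\big]\leq Ck^{-(1-\alpha/2)},\qquad
\E\big[\|\delta(\theta_k)\|\one_A\big]\leq Ck^{-\alpha(1+\kappa)/2}.
\]
Both $1-\alpha/2$ and $\alpha(1+\kappa)/2$ exceed $1/2$. Hence
\[
\sum_{k\geq1}k^{-1/2}\big(\|(B_k-B_{k-1})e_k\|+\|\delta(\theta_k)\|\big)<\infty\qquad\text{a.s.\ on }A,
\]
and Kronecker's lemma concludes.

\paragraph{Step 2: the almost sure rate.}
Let $W_n$ be the right-hand side of \eqref{key}. Under (H5$'$), Step~1 and Lemma~\ref{lem:mart}(b) give $W_n=\Oh(\sqrt{n\ln\ln n})$ almost surely on $\Gamma_\theta$. Since $e_{n+1}=T_{n+1}-T_n$, identity \eqref{key} can be rewritten as
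\[
T_{n+1}=\big(I_q-\gamma_{n+1}\Sb_n^{-1}H\big)T_n+\gamma_{n+1}\Sb_n^{-1}W_n .
\]
Almost surely on $\Gamma_\theta$ we have $\Sb_n^{-1}H\to I_q$. So, from some random index $m$ on,
\[
\|T_{n+1}\|\leq\Big(1-\frac{\gamma_{n+1}}2\Big)\|T_n\|+\frac{\gamma_{n+1}}2\cdot2K\|W_n\| .
\]
By \eqref{max},
\[
\|T_n\|\leq\max\Big(\|T_m\|,\;2K\max_{m\leq k<n}\|W_k\|\Big)=\Oh\big(\sqrt{n\ln\ln n}\big),
\]
which is (i).

\paragraph{Step 3: asymptotic normality.}
By Lemma~\ref{lem:L2},
\begin{equation}\label{bdry}
\E\big[\|B_ne_{n+1}\|^2\one_A\big]\leq C/\gamma_{n+1}=o(n).
\end{equation}
Let $\zeta_k=\psi_k(\theta)$. These vectors are i.i.d.\ and centered, with covariance $\sigma^2H$. The martingale difference $\xi_{k+1}-\zeta_{k+1}$ is the conditionally centered version of $\psi_{k+1}(\theta_k)-\psi_{k+1}(\theta)$, so
\[
\E\Big\|\sum_{k=N}^n(\xi_{k+1}-\zeta_{k+1})\one_{A_k}\Big\|^2\leq\sum_{k=N}^n\E\big[\omega(\theta_k)\one_{A_k}\big]=o(n).
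\]
Indeed $\omega$ is bounded and tends to $0$ at $\theta$, while $e_k\one_{A_k}\to0$ in probability by Lemma~\ref{lem:L2}. On $A$ all the indicators equal $1$. Together with \eqref{key}, \eqref{bdry} and Step~1, this gives
\[
\frac1{\sqrt n}\Big(T_n-H^{-1}\sum_{k=1}^{n+1}\zeta_k\Big)\longrightarrow0\qquad\text{in probability on }\Gamma_\theta .
\]
Lemma~\ref{lem:renyi} and Slutsky's lemma now give (ii), with covariance $H^{-1}(\sigma^2H)H^{-1}=\sigma^2H^{-1}$. \qed

\subsection{Proof of Proposition \ref{counter}}

\paragraph{The model.}
Let $\theta=0$, let $\epsilon=\pm1$ with equal probabilities, and let $X\in(0,1]$ satisfy $\PP(X\leq t)=t^\kappa$ for $t\in[0,1]$. Take a smooth compactly supported function $\chi$ equal to $1$ on $[-3,3]$, and set
\[
f(x,h)=\chi(h)\Big(h+\tfrac12\big(\sqrt{x^2+h^2}-x\big)\Big).
\]
Primes denote derivatives in $h$. For $x>0$ the map $f(x,\cdot)$ is smooth, with $f(x,0)=0$ and $f'(x,0)=1$. The second derivative of $\sqrt{x^2+h^2}$ is at most $1/|h|$, and $|f|\leq C|h|$. Hence $f$, $f'$ and $ff''$ are bounded on $(0,1]\times\R$. Since $G=\frac12+\frac12\E[f(X,\cdot)^2]$, dominated convergence gives (H1), (H2), (H3), (H4a), (H5) and the continuity of $\E[\psi(\cdot)^2]$, with $H=1$.

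For $|h|\leq2$, both $f'$ and $f/h$ (equal to $1$ at $h=0$) lie in $[1/2,3/2]$. Put $w=h^2/(2\sqrt{x^2+h^2})$. Then $h(f'-1)=w$ and $0\leq f-h\leq w$, so
\[
w\leq ff'-h=(f-h)f'+h(f'-1)\leq\tfrac52w .
\]
We also have $\frac{|h|}{2\sqrt2}\one_{\{x\leq|h|\}}\leq w\leq\frac{|h|}2\min(1,|h|/x)$. Integrating with respect to the law of $X$, and using $\kappa<1$, we obtain
\begin{equation}\label{bias}
\tfrac16|h|^{1+\kappa}\leq\delta(h)\leq C|h|^{1+\kappa}\qquad\text{for }|h|\leq2 .
\end{equation}

\paragraph{The size of the iterates.}
Take $\theta_0=S_0=1$ and $c_\alpha=1/18$. In this paragraph we condition on the whole sequence $Z=(Z_k)$, and the constants may depend on it. Almost surely, $\sup_nn^{-1}\sum_{k\leq n}Z_k^2<\infty$. If $\theta_0,\dots,\theta_n\in[-2,2]$, it follows that $1/4\leq\Sb_n\leq C$, and
\[
\theta_{n+1}=(1-\gamma_{n+1}s_nb_n)\theta_n+\gamma_{n+1}b_n\epsilon_{n+1},
\]
where $s_n=f(X_{n+1},\theta_n)/\theta_n\in[1/2,3/2]$ and $b_n=f'(X_{n+1},\theta_n)/\Sb_n\in[c,6]$. Since $\gamma_{n+1}s_nb_n\leq1/2$ and $2s_n\geq1$, we get $|\theta_{n+1}|\leq2$. By induction, this description holds for all $n$.

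The sign $\epsilon_{n+1}$ is independent of $(\theta_n,s_n,b_n)$. So the moments $u_n=\E[\theta_n^2\mid Z]$ and $v_n=\E[\theta_n^4\mid Z]$ satisfy
\begin{gather*}
(1-18\gamma_{n+1})u_n+c\gamma_{n+1}^2\leq u_{n+1}\leq(1-c\gamma_{n+1})u_n+C\gamma_{n+1}^2,\\
v_{n+1}\leq(1-c\gamma_{n+1})v_n+C\gamma_{n+1}^2u_n+C\gamma_{n+1}^4 .
\end{gather*}
As in Lemma~\ref{lem:L2}, the upper bounds give $u_n\leq C\gamma_n$ and then $v_n\leq C\gamma_n^2$. Thus $\sum v_n<\infty$, and $\theta_n\to0$ almost surely. The lower bound gives by induction $u_n\geq c_1\gamma_{n+1}$, with $c_1=\min(1,c/18)$.

By the Paley-Zygmund inequality, there is $\rho=\rho(Z)>0$ such that, for $1\leq k\leq n$,
\[
\PP\big(\theta_k^2\geq c_1\gamma_{n+1}/2\mid Z\big)\geq\PP\big(\theta_k^2\geq u_k/2\mid Z\big)\geq\frac{u_k^2}{4v_k}\geq\rho .
\]
The proportion of $k\in\{1,\dots,n\}$ with $\theta_k^2\geq c_1\gamma_{n+1}/2$ therefore has conditional mean at least $\rho$. It is thus at least $\rho/2$ with conditional probability at least $\rho/2$. On that event, \eqref{bias} gives $D_n\geq cn^{1-\alpha(1+\kappa)/2}$.

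\paragraph{Conclusion.}
Choose $r$ with $\alpha(1+\kappa)/2<r<1/2$. Removing the conditioning by Fatou's lemma, we find
\[
\liminf_{n\to\infty}\PP\big(D_n\geq3n^{1-r}\big)>0 .
\]
The bound on $R_n$ in Step~1 and the bound \eqref{bdry} use only (H1), and $\E M_n^2\leq Cn$. By \eqref{key}, the sequence $(T_n+D_n)/\sqrt n$ is therefore bounded in probability. Hence $\liminf_n\PP(T_n\leq-2n^{1-r})>0$, and $\tb_n=T_n/(n+1)\leq-n^{-r}$ on this event. \qed

\section{Useful results on martingales}\label{sec:mart}

The two lemmas below are classical and do not involve the algorithm. The first collects the strong law (see \cite{Duf}) and an upper bound of iterated logarithm type (see \cite{Sto}). The second is R\'enyi's mixing central limit theorem \cite{Ren}. We include the standard proofs for completeness.

\begin{lem}\label{lem:mart}
Let $(\xi_k)$ be martingale differences in a finite dimensional space, and let $M_n=\sum_{k\leq n}\xi_k$.
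\begin{enumerate}
\item[(a)] If $\sup_k\E\|\xi_k\|^2<\infty$, then $M_n=o(n)$ almost surely.
\item[(b)] If $\E[\|\xi_k\|^a\mid\F_{k-1}]\leq C$ for some $a>2$ and all $k$, then $M_n=\Oh(\sqrt{n\ln\ln n})$ almost surely.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\xi_k$ is real. For (a), the martingale $\sum\xi_k/k$ is bounded in $L^2$, so it converges and Kronecker's lemma applies.

For (b), choose $b<1/2$ with $b(a-1)>1/2$. Let $\xi_k'$ be the conditionally centered version of $\xi_k\one_{\{|\xi_k|\leq k^b\}}$, and let $M_n'=\sum_{k\leq n}\xi'_k$. Then $\E|\xi_k-\xi_k'|\leq2Ck^{-b(a-1)}$, so $M_n-M_n'=o(\sqrt n)$ almost surely by Kronecker's lemma. The conditional variances of the $\xi'_k$ are at most $v=C^{2/a}$. Take $n=2^j$ and $\lambda=\sqrt{\ln j/n}$. For large $j$, we have $|\lambda\xi_k'|\leq1$ for all $k\leq n$. As $e^x\leq1+x+x^2$ on $[-1,1]$, the processes $\exp(\pm\lambda M_k'-v\lambda^2k)$, $k\leq n$, are supermartingales started at $1$. The maximal inequality gives
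\[
\PP\Big(\max_{k\leq2^j}|M_k'|\geq(v+2)\sqrt{2^j\ln j}\Big)\leq2j^{-2},
\]
and the Borel-Cantelli lemma concludes.
\end{proof}

\begin{lem}\label{lem:renyi}
Let $(\zeta_k)$ be identically distributed centered vectors with covariance $\Sigma$, such that $\zeta_k$ is $\F_k$-measurable and independent of $\F_{k-1}$. If $\Gamma\in\sigma(\bigcup_n\F_n)$ and $\PP(\Gamma)>0$, then $V_n=n^{-1/2}\sum_{k\leq n}\zeta_k$ converges in law to $\mathcal N(0,\Sigma)$ under $\PP(\,\cdot\mid\Gamma)$.
\end{lem}

\begin{proof}
Fix $m$ and put $p_m=\PP(\Gamma\mid\F_m)$. The first $m$ terms of $V_n$ tend to $0$, and the others are independent of $p_m$. The usual central limit theorem thus gives $\E[p_me^{it^TV_n}]\to\PP(\Gamma)e^{-t^T\Sigma t/2}$ for every $t$. Since $p_m\to\one_\Gamma$ in $L^1$, the same limit holds with $\one_\Gamma$ in place of $p_m$.
\end{proof}

\end{document}
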